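# Smallest Projections of Simplices and Asymmetric $\ell_p$ Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le p<2$, the least volume of an orthogonal projection of the positive part of the $\ell_p^N$ ball is determined in every dimension and codimension. All minimizers are found, and a stability estimate of optimal order is proved. The case $p=1$ confirms Filliman's conjecture on the smallest projections of the regular simplex. The main tool is a new remainder term for the Ball–Barthe determinant inequality.

## 1. Introduction

Ball [1, 2] and Barthe [3] showed that volumes of sections and projections of classical convex bodies can be estimated through isotropic measures. For $d$-dimensional subspaces of $\mathbb R^N$, the resulting bounds are typically sharp when $d$ divides $N$. The equality case requires $N$ vectors of equal length to be spread evenly over $d$ orthogonal directions, which is otherwise impossible.

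A longstanding problem of this kind concerns the regular simplex. In 1990 Filliman [6] found its extreme projections in certain dimensions. He conjectured that a smallest $k$-dimensional projection is always obtained by dividing the vertices into $k+1$ groups of nearly equal size and collapsing each group to a point. A recent account is given by Pandis [13], and stability for hyperplane projections was proved by Jakimiuk and Pandis [9].

Projections of a simplex are polars of asymmetric Wulff shapes. Schuster and Weberndorfer [15] bounded the volume of such bodies by combining the isotropic embeddings of Lutwak, Yang, and Zhang [12] with a transport from the line to the half-line and the Ball–Barthe Lemma. Their inequality gives Filliman's bound when the groups can all have the same size. In this article we estimate the loss in their argument and show that it always compensates for the lack of divisibility.

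We write $e_1,\dots,e_N$ for the standard basis of $\mathbb R^N$, $K|E$ for the orthogonal projection of $K$ onto a subspace $E$, and $V$ for volume in the relevant dimension. Our results concern the bodies
$$B_{p,+}^N=\Big\{x\in[0,\infty)^N:\ \sum_{i=1}^N x_i^p\le 1\Big\},$$
whose projections are asymmetric zonotopes of the kind studied in [16].

**Definition.** *Let $I_1,\dots,I_d$ be a partition of $\{1,\dots,N\}$ into nonempty sets. The span of the vectors $\mathbf 1_{I_l}=\sum_{i\in I_l}e_i$ is a* block subspace. *It is* balanced *if the cardinalities of the $I_l$ differ by at most one.*

For $1\le d\le N$, write $N=qd+r$ with $0\le r<d$ and put
$$\Pi(N,d)=q^{\,d-r}(q+1)^{r}.$$
This is the product of the block sizes of a balanced subspace.

**Theorem 1.** *Suppose $1\le p<2$ and $E$ is a $d$-dimensional subspace of $\mathbb R^N$. Then*
$$V(B_{p,+}^N|E)\ \ge\ \Pi(N,d)^{\frac12-\frac1p}\,V(B_{p,+}^d),$$
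*with equality if and only if $E$ is a balanced block subspace.*

Asymmetry is essential here. The corresponding statement for the whole $\ell_p^N$ ball is false when $p$ is close to $2$ (see Section 3).

Our second result measures how fast the volume grows away from the minimizers. Let $P_E$ be the orthogonal projection onto $E$, and let $\operatorname{dist}E$ be the minimum of the Hilbert–Schmidt norm $\|P_E-P_{E_0}\|_{\rm HS}$ over all balanced block subspaces $E_0$ of dimension $d$.

**Theorem 2.** *There is an absolute constant $c>0$ such that, under the assumptions of Theorem 1,*
$$V(B_{p,+}^N|E)\ \ge\ \Pi(N,d)^{\frac12-\frac1p}\,V(B_{p,+}^d)\,\exp\left(c\Big(\frac1p-\frac12\Big)\frac dN\,(\operatorname{dist}E)^2\right).$$

The order of the factor $d/N$ is best possible. For $p=1$, an isotropic embedding turns Theorem 1 into Filliman's conjectured inequality for the regular simplex $\Delta^n=\operatorname{conv}\{e_1,\dots,e_{n+1}\}$.

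**Corollary 3.** *If $1\le k\le n$ and $H$ is a $k$-dimensional subspace parallel to $\Delta^n$, then*
$$V(\Delta^n|H)\ \ge\ \frac1{k!}\sqrt{\frac{n+1}{\Pi(n+1,k+1)}}\,.$$
*Equality holds if and only if the vertices of $\Delta^n$ are projected onto $k+1$ points whose multiplicities differ by at most one.*

Filliman's companion conjecture on largest projections is not treated here.

Section 3 explains how the bare inequality for $p=1$ can also be extracted from very recent work on cube sections and on Mahler's conjecture. Our proofs are elementary and do not use that work. They rest on a version of the Ball–Barthe Lemma whose remainder is a sum over pairs of vectors, with constants independent of the dimension (Lemma 4.1).

## 2. Background material

Throughout, $E$ is a $d$-dimensional subspace of $\mathbb R^N$, and
$$v_i=e_i|E,\qquad c_i=\|v_i\|^2.$$
For indices with $c_i,c_j>0$ we put $u_i=v_i/\|v_i\|$ and $\rho_{ij}=u_i\cdot u_j$. Sums involving $u_i$ or $\rho_{ij}$ run over these indices only, and $0\log 0=0$.

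The measure with masses $c_i$ at the points $u_i$ is *isotropic*, that is, $\sum_i c_i\,u_i\otimes u_i$ is the identity $I$ on $E$. In particular,
$$\sum_i c_i=d,\qquad \sum_j c_j\rho_{ij}^2=1. \tag{2.1}$$
The matrix $(v_i\cdot v_j)$ represents $P_E$. The $2\times2$ principal minors of the complementary projection are nonnegative, so
$$c_ic_j\rho_{ij}^2\le(1-c_i)(1-c_j),\qquad i\neq j. \tag{2.2}$$

Write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$. We define the *defect* of $E$ by
$$\operatorname{def}E=\sum_i c_iD_i,\qquad D_i=\sum_j c_j\rho_{ij}^2(1-\rho_{ij}^+).$$
It vanishes exactly when any two of the $u_i$ are equal or orthogonal. We also need the comparable quantity
$$Q(E)=\sum_{i,j}c_ic_j\rho_{ij}^2\,(1-\rho_{ij}^+)\,(0.387+0.047\rho_{ij}^+).$$

To describe $\Pi(N,d)$, let $q=\lfloor N/d\rfloor$ and
$$L=\log\Big(1+\frac1q\Big),\qquad g(t)=L(t-q)-\log\frac tq\quad(t>0).$$
The function $g$ is convex and vanishes at $q$ and $q+1$. Put $h_i=c_i\,g(1/c_i)$ if $c_i>0$, and $h_i=L$ if $c_i=0$. Since $\log\Pi(N,d)=d\log q+L(N-qd)$, we have
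$$\sum_{i=1}^N h_i=\log\Pi(N,d)+\sum_i c_i\log c_i. \tag{2.3}$$

We denote by $\varphi$ and $\Phi$ the standard Gaussian density and distribution function. If $M$ is a $d$-dimensional convex body containing the origin, and $\|\cdot\|_M$ is its gauge with values in $[0,\infty]$, then
$$\int e^{-\|y\|_M^p}\,dy=\Gamma(1+d/p)\,V(M). \tag{2.4}$$
In particular, $V(B_{p,+}^d)=\Gamma(1+1/p)^d/\Gamma(1+d/p)$.

## 3. The symmetric counterparts

This section places our results among those for origin-symmetric bodies. It is not used in the proofs.

The inequality
$$V\big([-\tfrac12,\tfrac12]^N\cap E\big)\le\Pi(N,d)^{1/2} \tag{3.1}$$
was proved by Ball [1] when $d$ divides $N$ or $N\le 2d$, by Ivanov and Tsiutsiurupa [8] for $d=2$, and very recently by Ky [10] in all cases. As Ivanov [7] pointed out for Ball's bounds, the symmetric Mahler inequality converts such estimates into estimates for projections of the cross-polytope. A proof of Mahler's inequality has recently been announced (see [11]). Combined with (3.1), it gives
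$$V(\operatorname{conv}\{\pm v_1,\dots,\pm v_N\})\ge\frac{2^d}{d!}\,\Pi(N,d)^{-1/2}.$$

Rogers and Shephard [14] proved that $V(\operatorname{conv}(K\cup -K))\le 2^dV(K)$ if $0\in K$. Applied to $K=\operatorname{conv}\{0,v_1,\dots,v_N\}$, this yields the inequality of Theorem 1 for $p=1$. We have not seen this consequence recorded. Lian and Xue [11] use the same symmetrization for a different problem.

This route gives neither Theorem 2 nor the range $p>1$. In fact, for $4/3<p<2$ there is no symmetric inequality to start from. By Barthe and Naor [4], for large $N$ the hyperplane orthogonal to $(1,\dots,1)$ then gives a smaller projection of the $\ell_p^N$ ball than a balanced block hyperplane does.

## 4. The Ball–Barthe Lemma with a remainder

For vectors with $\sum_i v_i\otimes v_i=I$, the Ball–Barthe Lemma [3] states that $\det\sum_i t_i\,v_i\otimes v_i\ge\prod_i t_i^{\|v_i\|^2}$ for all $t_i>0$. Böröczky and Hug [5] added a remainder which is a sum over bases. We need one which is a sum over pairs. It involves the even convex function
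$$\psi(t)=e^{-|t|}-1+|t|.$$

**Lemma 4.1.** *If $\sum_{i=1}^N v_i\otimes v_i=I$ and $s\in\mathbb R^N$, then*
$$\log\det\sum_i e^{s_i}\,v_i\otimes v_i\ \ge\ \sum_i\|v_i\|^2s_i+\frac12\sum_{i,j}(v_i\cdot v_j)^2\,\psi(s_i-s_j).$$

*Proof.* Let $R(s)$ be the left side minus the right side. Adding a constant to all coordinates does not change $R$, and $R(s)=O(\|s\|^2)$ as $s\to0$. We claim that
$$R(s)\ge R(s^+)+R(-s^-), \tag{4.1}$$
where $s^\pm$ are taken coordinatewise.

Put
$$A=\sum_i e^{s_i^+}v_i\otimes v_i,\quad B=\sum_i e^{-s_i^-}v_i\otimes v_i,\quad X=I-A^{-1},\quad Y=B^{-1}-I.$$
Then $0\le X\le I$ and $Y\ge0$ in the order of symmetric operators. Moreover, $\sum_i e^{s_i}v_i\otimes v_i=A+B-I$ and
$$A^{-1}(A+B-I)B^{-1}=I+XY.$$
The operator $W=Y^{1/2}XY^{1/2}$ satisfies $0\le W\le Y$, so $(I+W)^{-1}\ge(I+Y)^{-1}=B$. Using $\log(1+t)\ge t/(1+t)$, we obtain
$$\log\frac{\det(A+B-I)}{\det A\,\det B}=\log\det(I+W)\ge\operatorname{tr}(WB)=\operatorname{tr}\big(X(I-B)\big).$$

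The Cauchy–Schwarz inequality, applied to $z\cdot A^{-1}z=\sum_i(v_i\cdot z)(v_i\cdot A^{-1}z)$, shows that $A^{-1}\le\sum_i e^{-s_i^+}v_i\otimes v_i$. Hence
$$\operatorname{tr}\big(X(I-B)\big)\ge\sum_{i,j}(v_i\cdot v_j)^2\,(1-e^{-s_i^+})(1-e^{-s_j^-}).$$
For $a,b\ge0$ we have $\psi(a+b)-\psi(a)-\psi(b)=(1-e^{-a})(1-e^{-b})$. The last sum therefore equals
$$\frac12\sum_{i,j}(v_i\cdot v_j)^2\Big(\psi(s_i-s_j)-\psi(s_i^+-s_j^+)-\psi(s_i^--s_j^-)\Big),$$
which proves (4.1).

Since constants may be added to $s$, (4.1) allows us to split $s$ at any level. Divide $[\min_i s_i,\max_i s_i]$ into $m$ equal intervals, and let $s^{(l)}$ be obtained by truncating all coordinates of $s$ to the $l$-th interval. Repeated splitting gives $R(s)\ge\sum_{l=1}^m R(s^{(l)})$. The summands are uniformly $O(m^{-2})$, so letting $m\to\infty$ yields $R(s)\ge0$. ∎

We next evaluate the remainder for our transport map. For $1\le p<2$, define the smooth increasing function $\tau:\mathbb R\to(0,\infty)$ by
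$$\frac1{\Gamma(1+1/p)}\int_0^{\tau(t)}e^{-s^p}\,ds=\Phi(t).$$
It satisfies
$$\tau'(t)\,e^{-\tau(t)^p}=\Gamma(1+1/p)\,\varphi(t). \tag{4.2}$$

**Lemma 4.2.** *Let $Z_1,Z_2$ be jointly Gaussian standard variables with correlation $\rho\in[-1,1]$, and let $b\in\mathbb R$. Then*
$$\mathbb E\,\psi\big(\log\tau'(Z_1)-\log\tau'(Z_2)+b\big)\ \ge\ \Big(\frac2p-1\Big)(1-\rho^+)(0.388+0.047\rho^+).$$

*Proof.* Put $a=1/p$, $\beta=3^{1-p}\in(\frac13,1]$ and $x(t)=\tau(t)^p$. By (4.2), the odd part of $\log\tau'$ is $\omega(t)=\frac12(x(t)-x(-t))$. We first show that
$$\omega'(t)\ge\beta\sqrt{2/\pi}. \tag{4.3}$$

Fix $t$ and write $x=x(t)$ and $u=\Phi(t)$. Then
$$u=\frac1{\Gamma(a)}\int_0^xs^{a-1}e^{-s}\,ds\le \frac{x^a}{\Gamma(1+a)},\qquad x'(t)=\frac{\varphi(t)}{1-u}\int_0^\infty\Big(1+\frac yx\Big)^{a-1}e^{-y}\,dy.$$
Since $(1+y/x)^a\le1+(y/x)^a$ and $(a-1)/a=1-p$, Jensen's inequality bounds the last integral from below by
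$$\big(1+\Gamma(1+a)x^{-a}\big)^{1-p}\ge(1+1/u)^{1-p}.$$
Using this for $t$ and $-t$, and then Jensen's inequality again, we get
$$\omega'(t)\ge\frac{\varphi(t)}{2u(1-u)}\left(u\Big(1+\frac1u\Big)^{1-p}+(1-u)\Big(1+\frac1{1-u}\Big)^{1-p}\right)\ge\frac{\beta\,\varphi(t)}{2u(1-u)}.$$
The square $[-|t|,|t|]^2$ contains the disc of radius $|t|$. Comparing their Gaussian measures gives the classical bound $4u(1-u)\le e^{-t^2/2}$, and (4.3) follows.

The expectation in the lemma is unchanged if $(Z_1,Z_2)$ is replaced by $(-Z_1,-Z_2)$. As $\psi$ is even and convex, it is at least $\mathbb E\,\psi(\omega(Z_1)-\omega(Z_2))$. By (4.3), this is at least
$$m(\sigma):=\mathbb E\,\psi(\sigma Z_1),\qquad \sigma=\beta\sqrt{\tfrac4\pi(1-\rho^+)}.$$

Integration gives $m(\sigma)=\sigma\sqrt{2/\pi}-1+w(\sigma)$ and $m'(\sigma)=\sigma w(\sigma)$, where $w(\sigma)=2e^{\sigma^2/2}(1-\Phi(\sigma))$. Thus $m(1)=0.32104\ldots$ and $m'(1)=0.52315\ldots$. The function $m(\sigma)/\sigma^2$ is convex, because $\psi(t)=t^2\int_0^1(1-s)e^{-s|t|}ds$. Its tangent at $\sigma=1$ yields
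$$m(\sigma)\ge\sigma^2(0.4399-0.119\,\sigma)\ge\beta^2(1-\rho^+)\Big(0.56-0.171\,\beta\big(1-\tfrac12\rho^+\big)\Big).$$

Finally, $2/p-1\le e^{-2(p-1)}=\beta^{2-\varepsilon}$, where $\varepsilon>0$ is given by $3^\varepsilon=9/e^2<1.22$. It therefore suffices to check that
$$0.56-0.171\,\beta\big(1-\tfrac12\rho\big)\ge\beta^{-\varepsilon}(0.388+0.047\rho),\qquad(\beta,\rho)\in[\tfrac13,1]\times[0,1].$$
The difference of the two sides is concave in $\beta$ and affine in $\rho$, so only the four corners matter. There the inequality follows from
$$0.389\ge0.388,\qquad 0.4745\ge0.435,\qquad 0.503\ge1.22\cdot0.388,\qquad 0.5315\ge1.22\cdot0.435.\quad∎$$

The last lemma shows that the failure of divisibility forces a defect.

**Lemma 4.3.** *For every $d$-dimensional subspace $E$ of $\mathbb R^N$,*
$$\sum_{i=1}^N h_i\ \ge\ -Q(E).$$

*Proof.* Indices with $c_i=0$ contribute $L>0$ and may be ignored.

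First let $q\ge2$, and put $\kappa=L/2+L^2/12<0.217$. Consider the convex function
$$f(r)=q(e^{Lr}-1)=\frac{e^{Lr}-1}{e^L-1},\qquad 0\le r\le1.$$
For $t>0$, the derivative of $\log((e^t-1)/t)$ is $\frac12+\frac12\coth\frac t2-\frac1t\le\frac12+\frac t{12}$. Integrating from $Lr$ to $L$ gives
$$r\,e^{-\kappa(1-r)}\le f(r). \tag{4.4}$$

Fix $i$, put $r_j=\rho_{ij}^2$, and write $S=\sum_jr_j=l+\theta$ with $l$ an integer and $0\le\theta<1$. Let $y=qe^{L\theta}\in[q,q+1]$. Since $f$ is convex with $f(0)=0$ and $f(1)=1$,
$$\sum_jf(r_j)\le l+f(\theta)=y+l-q\le y\,e^{L(l-q)}=q\,e^{L(S-q)}. \tag{4.5}$$
The second inequality is Bernoulli's, applied to $e^L=1+\frac1q$ if $l\ge q$ and to $e^{-L}=1-\frac1{q+1}$ if $l<q$.

By (2.1), the numbers $c_jr_j$ sum to one. Jensen's inequality, (4.4) and (4.5) give
$$\sum_jc_jr_j\Big(\log\frac1{c_j}-\kappa(1-r_j)\Big)\le\log\sum_jr_je^{-\kappa(1-r_j)}\le\log q+L(S-q).$$
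This is equivalent to
$$\sum_j\rho_{ij}^2\,h_j\ge-\kappa\sum_jc_j\rho_{ij}^2(1-\rho_{ij}^2).$$
Multiply by $c_i$ and sum over $i$. The assertion follows from (2.1) and the inequality $0.217(1-\rho^2)\le(1-\rho^+)(0.387+0.047\rho^+)$ for $|\rho|\le1$.

Now let $q=1$, and put $\theta_i=1/c_i-1\ge0$. By (2.2), $|\rho_{ij}|\le\frac12(\theta_i+\theta_j)$ for $i\ne j$. Also $\sum_{j\ne i}c_j\rho_{ij}^2=1-c_i$. Symmetry in $i$ and $j$ therefore gives
$$\operatorname{def}E\ge\sum_ic_i(1-c_i)(1-\theta_i)=\sum_ic_i\,\frac{\theta_i(1-\theta_i)}{1+\theta_i}.$$
Let $\lambda=2\log2-1<0.387$. Since $Q(E)\ge\lambda\operatorname{def}E$, it remains to show that
$$G(\theta)=\lambda\,\frac{\theta(1-\theta)}{1+\theta}+\theta\log2-\log(1+\theta)\ge0,\qquad\theta\ge0.$$
In terms of $t=1/(1+\theta)$, we have $G'(\theta)=2\lambda t^2-t+1-\log2$. This polynomial has the roots $\frac12$ and $(1-\log2)/\lambda\in(\frac12,1)$. Thus $G$ first increases, then decreases until $\theta=1$, and increases afterwards. As $G(0)=G(1)=0$, the proof is complete. ∎

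## 5. Proof of the main results

Define $\delta=\delta_p(E)$ by
$$V(B_{p,+}^N|E)=\Pi(N,d)^{\frac12-\frac1p}\,V(B_{p,+}^d)\,e^{(\frac1p-\frac12)\delta}.$$
Both main theorems follow from the next estimate. The transport map in its proof is Barthe's [3], in the one-sided form used for polar Wulff shapes in [15].

**Theorem 5.1.** *If $1\le p<2$, then*
$$\delta\ \ge\ \sum_{i=1}^Nh_i+Q(E)+\frac{\operatorname{def}E}{1000}.$$
*In particular,*
$$\operatorname{def}E\le1000\,\delta\qquad\text{and}\qquad\sum_{i=1}^Nh_i\le\delta. \tag{5.1}$$

*Proof.* Let $M=B_{p,+}^N|E$ and define $T:E\to E$ by
$$T(z)=\sum_ic_i^{1/p}\,\tau(u_i\cdot z)\,v_i.$$
The coefficients of the $v_i$ are positive, so
$$\|T(z)\|_M^p\le\sum_ic_i\,\tau(u_i\cdot z)^p. \tag{5.2}$$
The differential of $T$ is
$$dT(z)=\sum_ie^{s_i(z)}\,v_i\otimes v_i,\qquad s_i(z)=\Big(\frac1p-\frac12\Big)\log c_i+\log\tau'(u_i\cdot z).$$
It is positive definite everywhere, so $T$ is injective. Put
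$$F(z)=\frac12\sum_{i,j}c_ic_j\rho_{ij}^2\,\psi\big(s_i(z)-s_j(z)\big).$$
Lemma 4.1, (5.2) and (4.2) give
$$e^{-\|T(z)\|_M^p}\det dT(z)\ \ge\ \Gamma(1+1/p)^d\,\prod_ic_i^{(\frac1p-\frac12)c_i}\ e^{F(z)}\prod_i\varphi(u_i\cdot z)^{c_i}.$$
By isotropy, the last product is the density of a standard Gaussian vector $Z$ in $E$. We integrate over $E$, change variables, and apply (2.4) and Jensen's inequality to obtain
$$\log\frac{V(M)}{V(B_{p,+}^d)}\ge\Big(\frac1p-\frac12\Big)\sum_ic_i\log c_i+\mathbb E\,F(Z).$$
The variables $u_i\cdot Z$ and $u_j\cdot Z$ have correlation $\rho_{ij}$. Hence Lemma 4.2 yields
$$\mathbb E\,F(Z)\ge\Big(\frac1p-\frac12\Big)\Big(Q(E)+\frac{\operatorname{def}E}{1000}\Big).$$
Together with (2.3), this proves the first assertion. The bounds (5.1) follow from Lemma 4.3 and the nonnegativity of $Q(E)$ and $\operatorname{def}E$. ∎

*Proof of Theorem 2.* We have to show that $(\operatorname{dist}E)^2\le Cq\delta$. Here and below, $C$ denotes absolute constants.

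We begin by grouping the vectors $u_i$. For $c_i>0$, let $J(i)$ be the set of indices $j$ such that the angle between $u_i$ and $u_j$ is at most $20^\circ$. As a vector of $\mathbb R^N$, $u_i$ has the coordinates $\sqrt{c_j}\,\rho_{ij}$. On $J(i)$ the factor $\rho_{ij}^2$ in $D_i$ is bounded away from zero, and off $J(i)$ the factor $1-\rho_{ij}^+$ is. With (2.1), this gives
$$\Big|\sum_{j\in J(i)}c_j-1\Big|\le CD_i,\qquad\Big\|u_i-\sum_{j\in J(i)}\sqrt{c_j}\,e_j\Big\|^2\le CD_i. \tag{5.3}$$
Likewise, the vectors within $10^\circ$ of $u_i$ have total mass at least $1-CD_i$.

Fix an absolute constant $\eta>0$ such that $C\eta\le\frac16$ in these estimates and $\eta<\frac12\cos^250^\circ\,(1-\cos10^\circ)$. Call $i$ *good* if $c_i>0$ and $D_i\le\eta$. For good $i$ and $i'$, the angle between $u_i$ and $u_{i'}$ cannot lie in $(20^\circ,40^\circ]$. Otherwise mass at least $\frac12$ would lie at angles between $10^\circ$ and $50^\circ$ from $u_i$, which would force $D_i>\eta$.

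Choose indices $i_1,i_2,\dots$ successively. At each step, let $i_l$ be a good index outside $J(i_1)\cup\dots\cup J(i_{l-1})$ with the least value of $D_i$. The process stops after $m\ge0$ steps. The chosen vectors are more than $40^\circ$ apart, so the sets $J_l=J(i_l)$ are disjoint. Consequently $D_{i_l}\le D_j$ for all $j\in J_l$.

Let $J_0$ be the set of the remaining indices in $\{1,\dots,N\}$, none of which is good. Put $n_l=|J_l|$ and $\gamma_l=\sum_{j\in J_l}c_j$. For $l\ge1$ we have $|\gamma_l-1|\le\frac16$. Now (5.1), (5.3) and $\sum_{l=0}^m\gamma_l=d$ imply
$$\sum_{l=1}^mD_{i_l}\le C\delta,\qquad\sum_{l=1}^m|\gamma_l-1|\le C\delta,\qquad\gamma_0\le C\delta,\qquad|m-d|\le C\delta. \tag{5.4}$$

Next we estimate the sizes of the groups and the weights within them. Let $\Delta(n)$ be the distance of a positive integer $n$ from $\{q,q+1\}$. We have $g(q+2)=-\log(1-(q+1)^{-2})$ and, for $q\ge2$, $g(q-1)=-\log(1-q^{-2})$. By convexity,
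$$g(n)\ge\frac{\Delta(n)}{(q+1)^2}. \tag{5.5}$$
Since $\frac12\le Lq\le1$, we also have, for every real $t>0$,
$$g(t)\ge Lt-1-\log(2Lt)\ge\tfrac12Lt-2. \tag{5.6}$$
In particular, $\sum_{j\in J_0}h_j\ge\frac12Ln_0-2\gamma_0$.

For $l\ge1$ put $H_l=\sum_{j\in J_l}(\sqrt{c_j}-n_l^{-1/2})^2$. The inequality $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$, together with (5.6) and $g(n_l)\ge0$, gives
$$\begin{aligned}\sum_{j\in J_l}h_j&=\sum_{j\in J_l}c_j\log(n_lc_j)+\gamma_l\,g(n_l)+Ln_l(1-\gamma_l)\\&\ge H_l+\tfrac12g(n_l)-5|\gamma_l-1|.\end{aligned}$$
Adding these estimates and using (5.1), (5.4) and (5.5), we obtain
$$\sum_{l=1}^mH_l\le C\delta,\qquad\sum_{l=1}^m\Delta(n_l)\le Cq^2\delta,\qquad n_0\le Cq\delta. \tag{5.7}$$

It remains to adjust the groups to a balanced partition. Let $m'=\min\{m,d\}$. For $1\le l\le m'$ let $n_l'$ be the element of $\{q,q+1\}$ closest to $n_l$, and let $n_l'=q$ for $m'<l\le d$. Then
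$$\Big|\sum_{l=1}^dn_l'-N\Big|\le\sum_{l=1}^m\Delta(n_l)+n_0+(q+1)|m-d|\le Cq^2\delta.$$
Since $qd\le N<(q+1)d$, we can make the sum equal to $N$ by switching at most $Cq^2\delta$ of the $n_l'$ between $q$ and $q+1$. Afterwards,
$$\sum_{l=1}^{m'}|n_l-n_l'|\le Cq^2\delta. \tag{5.8}$$

For $1\le l\le m'$, place $\min\{n_l,n_l'\}$ elements of $J_l$ in a set $I_l$. Distribute all other indices so that $I_1,\dots,I_d$ is a partition with $|I_l|=n_l'$. The vectors $f_l=\mathbf 1_{I_l}/\sqrt{n_l'}$ form an orthonormal basis of a balanced block subspace $E_0$.

For $l\le m'$, one of $I_l$ and $J_l$ contains the other, so $\|f_l-\mathbf 1_{J_l}/\sqrt{n_l}\|^2\le2|n_l-n_l'|/q$. By (5.3),
$$\|f_l-u_{i_l}\|^2\le C\Big(D_{i_l}+H_l+\frac{|n_l-n_l'|}q\Big).$$
As $u_{i_l}\in E$, the bounds (5.4), (5.7) and (5.8) give
$$\|P_E-P_{E_0}\|_{\rm HS}^2=2\sum_{l=1}^d\|f_l-P_Ef_l\|^2\le2\sum_{l=1}^{m'}\|f_l-u_{i_l}\|^2+2(d-m')\le Cq\delta.\quad∎$$

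*Proof of Theorem 1.* The inequality is the assertion $\delta\ge0$, which is contained in (5.1). By Theorem 2, equality forces $E$ to be a balanced block subspace.

Conversely, let $E$ be any block subspace, with block sizes $n_1,\dots,n_d$. Use coordinates with respect to the orthonormal basis $\mathbf 1_{I_l}/\sqrt{n_l}$. By Hölder's inequality,
$$B_{p,+}^N|E=\Big\{y\in[0,\infty)^d:\ \sum_l n_l^{1-p/2}\,y_l^p\le1\Big\}.$$
This body has volume $(n_1\cdots n_d)^{\frac12-\frac1p}\,V(B_{p,+}^d)$, so equality holds if $E$ is balanced. ∎

The same computation shows that the factor $d/N$ in Theorem 2 has the right order. Let $N=qd$ with $q,d\ge2$, and let $E$ have block sizes $q-1,q+1,q,\dots,q$. Then $\delta=-\log(1-q^{-2})\le2/q^2$. The unit vector of the first block has squared distance at least $1/q$ from every balanced block subspace. Hence $(\operatorname{dist}E)^2\ge2/q$, and so $\delta\le\frac dN(\operatorname{dist}E)^2$.

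## 6. Applications

We first pass from the orthant to the regular simplex. Let $\mathbf 1=e_1+\dots+e_{n+1}$, let $H\subseteq\mathbf 1^\perp$ have dimension $k$, and put $w_i=e_i|H$. Then $\sum_iw_i=0$, and $\sum_iw_i\otimes w_i$ is the identity on $H$. The isotropic embedding of [12, 15] appends the coordinate $(n+1)^{-1/2}$ to each $w_i$. The resulting vectors are the projections of the $e_i$ onto $E=H\oplus\mathbb R\mathbf 1$.

*Proof of Corollary 3.* The body $B_{1,+}^{n+1}|E$ is a pyramid of height $(n+1)^{-1/2}$ over a translate of $\Delta^n|H$. Theorem 1 with $p=1$ and $d=k+1$ gives
$$\frac{V(\Delta^n|H)}{(k+1)\sqrt{n+1}}\ge\frac1{(k+1)!\,\sqrt{\Pi(n+1,k+1)}}.$$
Equality holds exactly when $E$ is a balanced block subspace. Now $w_i=w_j$ holds if and only if all vectors in $E$ have equal $i$-th and $j$-th coordinates. Since $\dim E=k+1$, this gives the stated equality condition. ∎

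Every block subspace contains $\mathbf 1$, so adjoining this vector does not change Hilbert–Schmidt distances to the minimizers. Theorem 2 therefore yields stability in all dimensions and codimensions.

**Corollary 6.1.** *There is an absolute constant $c>0$ with the following property. For every $H$ as in Corollary 3, some minimizing subspace $H_0$ satisfies*
$$V(\Delta^n|H)\ge V(\Delta^n|H_0)\,\exp\left(c\,\frac{k+1}{n+1}\,\|P_H-P_{H_0}\|_{\rm HS}^2\right).$$

We close with an affinely invariant form of Corollary 3.

**Corollary 6.2.** *If $x_1,\dots,x_N$ affinely span $\mathbb R^k$, then*
$$\sum_{i_0<\dots<i_k}V(\operatorname{conv}\{x_{i_0},\dots,x_{i_k}\})^2\le\Pi(N,k+1)\,V(\operatorname{conv}\{x_1,\dots,x_N\})^2.$$
*Equality holds if and only if the $x_i$ are the vertices of a simplex, repeated with multiplicities that differ by at most one.*

*Proof.* After an affine transformation, $\sum_ix_i=0$ and $\sum_ix_i\otimes x_i=I$. The $x_i$ can then be identified with the projections of the vertices of $\Delta^{N-1}$ onto a $k$-dimensional subspace of $\mathbf 1^\perp$. By the Cauchy–Binet formula for the vectors $(x_i,1)$, the left side equals $N/k!^2$. The assertion is now Corollary 3. ∎
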